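# Vibrational demultiplexing of $N$ modes in optimal logarithmic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vibrational demultiplexer sends each mode of a trap to the ground state of its own well. A shortcut for two modes was designed in a two-level approximation and verified numerically. We treat any number $N$ of modes with the full Schrödinger equation, keeping the curvature of the potential within a fraction $\gamma$ of its initial value $m\omega_0^2$. We construct a protocol that needs only a harmonic trap and one optical lattice. For a regular array of wells it has error at most $\varepsilon$ on every superposition and lasts $O[(\gamma\omega_0)^{-1}\ln(N/\gamma\varepsilon)]$. We also prove that every potential obeying the curvature bound needs a time $(\gamma\omega_0)^{-1}[\ln N-O(1)]$. The same method permutes the lowest $N$ levels arbitrarily in logarithmic time, and prepares the $n$th Fock state in a time of order $\ln n$, which is again optimal.

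*Introduction.—* The vibrational modes of an atomic trap or waveguide can serve as independent channels, provided that they can be separated quickly. Martínez-Garaot *et al.* [1] asked for a separation that (a) leaves no excitation, (b) is fast, and (c) uses a realizable potential. They designed a shortcut to adiabaticity [2] for two modes and mapped it numerically to

$$V(x,t)=\tfrac12 m\omega^2x^2+V_0\cos^2\!\left[\frac{\pi(x-\Delta x)}{d_l}\right].\tag{1}$$

They left open the design for more modes and bounds on the time. With $N$ wells, their approach must fit all the biases within one vibrational quantum. Their adiabaticity criterion then suggests a time at least linear in $N$.

Later work used trap deformations to invert the bias [3], prepare high Fock states [4], and permute levels adiabatically [5]. Numerical optimal control reaches many motional states [6]. Controllability theorems allow many states to be steered at once if enough time is available [7], or give short times if the controls are unbounded [8]. Modulated cosine potentials can synthesize oscillator gates within one period when the curvature is not limited [9]. With displacements and number-selective phase gates, recent schemes reach the $n$th Fock state in $O(n^{1/4})$ steps [10]. To our knowledge, none of these works determines how the demultiplexing time grows with $N$ under a physical constraint.

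Here we bound the curvature, that is, the local trap frequency, as is usual for time-optimal expansions [11]. We show that the shortest time is then of order $\ln N$, and that the potential (1) achieves this order.

The plan is to read the mode number by phase estimation and then erase the shape of the mode. Phase estimation underlies interferometric mode sorters [12]. Both steps, and the shear factorization used below, appear in the quantum Hermite transform of Jain *et al.* [13], which runs on a qubit computer with ancilla registers. Our task is to do the same with one particle on a line, no ancilla, and a number of stages independent of $N$. The first stage uses a modular coordinate [14] in place of the ancilla. The second adapts the coordinate transformers of optics [15]. We then map both stages to Eq. (1), using repeated frequency jumps [16], the sensitivity of a delocalized packet to weak anharmonicity [17], and sequences of cosine pulses [9].

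*Bounded curvature and shortest times.—* We set $\hbar=m=\omega_0=1$. The initial Hamiltonian is $H_0=(p^2+x^2)/2$, with real eigenfunctions $h_n$. A real potential is *admissible* if

$$|\partial_x^2V(x,t)-1|\le\gamma\quad\text{for all }x,t.\tag{2}$$

We also require that $V$ be smooth in $x$, with bounded derivatives of order two and higher, and that $V$ and these derivatives be piecewise continuous in $t$. The propagator $U$ then preserves the Schwartz space [18], which justifies differentiating moments. For $\gamma<1$ the trap is a single convex well throughout the process.

The final wells occupy disjoint intervals $I_0,\dots,I_{N-1}$ of length $d\ge1$, in any order, with $N\ge2$. They are switched on at the final time $t_f$. The target for mode $n$ is any normalized function $g_n$ that vanishes outside $I_n$ and has $\|g_n'\|<\infty$. The main example is the ground state of the $n$th well when there is no tunneling. If the barriers are finite, truncating the tails of the well states adds a corresponding small error.

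Choose $L\ge1$ such that $I_n\subset[-L,L]$ and $\|g_n'\|\le L$ for all $n$. A regular array of identical wells has $L=O(N)$.

**Result 1 (speed limit).** *Let $\gamma>0$ and $N\ge4$. If an admissible potential takes each $h_n$, $n<N$, into $I_n$ with probability at least $1/2$, then*

$$t_f\ge\frac1\gamma\ln\frac{Nd^2}{192}.\tag{3}$$

**Result 2 (protocol).** *Let $0<\gamma\le1$ and $0<\varepsilon<1$. There is an admissible potential of the form (1), with time-dependent $\omega$, $V_0$, $\Delta x$ and $d_l$, of duration*

$$t_f\le\frac{C}{\gamma}\ln\Lambda,\qquad\Lambda=\frac{NL}{\gamma\varepsilon},\tag{4}$$

*where $C$ is an absolute constant, and there is a global phase $\vartheta$, such that*

$$\Big\|U\sum_{n<N}c_nh_n-e^{i\vartheta}\sum_{n<N}c_ng_n\Big\|\le\varepsilon\quad\text{whenever }\sum_n|c_n|^2=1.\tag{5}$$

Consider a regular array, with $\varepsilon\le1/2$ and with $\gamma\le1$ and $\varepsilon$ no smaller than a fixed inverse power of $N$. For large $N$ the two bounds then agree up to a constant factor, in both $N$ and $\gamma$.

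To prove Result 1, write $V=x^2/2+W$. For any pure or mixed state let $\sigma_A$ be the standard deviation of $A$, and let $\Gamma=\sigma_x^2+\sigma_p^2$. The harmonic contributions cancel in the Heisenberg equation for $\Gamma$, leaving

$$\dot\Gamma=-\big\langle\{p-\langle p\rangle,\,W'-\langle W'\rangle\}\big\rangle\le2\sigma_p\sigma_{W'}.$$

Equation (2) gives $\sigma_{W'}^2\le\langle[W'(x)-W'(\langle x\rangle)]^2\rangle\le\gamma^2\sigma_x^2$. Hence $\dot\Gamma\le\gamma\Gamma$ and

$$\Gamma(t_f)\le e^{\gamma t_f}\,\Gamma(0).\tag{6}$$

Apply this to the uniform mixture of the $N$ modes, for which $\Gamma(0)=N$. At $t_f$ each well holds a weight of at least $1/(2N)$. Let $r_0\le r_1\le\dots$ be the distances of the wells from $\langle x\rangle$. The nearest $j+1$ wells fit in an interval of length $2r_j+2d$, so $r_j\ge(j-1)d/2$. Therefore

$$\Gamma(t_f)\ge\frac{d^2}{8N}\sum_{j=1}^{N-1}(j-1)^2\ge\frac{d^2(N-2)^3}{24N}\ge\frac{d^2N^2}{192},$$

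and Eq. (3) follows. The next three sections prove Result 2.

*Sorting with a hidden angle.—* We first design the process with two ideal operations. These are *masks*, $e^{iS(x)}$ or $e^{iS(p)}$ with $S$ real, and *Gaussian unitaries*, which transform $(x,p)$ by a real matrix of unit determinant. Among the latter are

$$K(a)=e^{-iax^2/2},\qquad D(s)=e^{-isp^2/2},\qquad\mathcal F=e^{-i\pi H_0/2},$$

with $\mathcal F^\dagger x\mathcal F=p$.

We call a quantity *polynomial* if it is at most $\Lambda^c$ for an absolute constant $c$. A state is *tame* if each norm $\|x^kp^l\psi\|$ is polynomial, with an exponent that may depend on $k$ and $l$. A mask is tame if $S$ is smooth and $|S^{(k)}(x)|\le[\Lambda(1+|x|)]^{c_k}$ for every $k$. The modes $h_n$ with $n<N$ are tame. Tame masks preserve tameness by the Leibniz rule. So do Gaussian unitaries with polynomial matrices, and so does a product of a fixed number of such operations.

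The working accuracy is $\eta=\varepsilon/(C_1\sqrt N)$, where $C_1$ is a large absolute constant fixed at the end. Constants in $O(\eta)$ are absolute. We use a fixed smooth cutoff $0\le\chi\le1$, equal to 1 on $[-1,1]$ and supported in $(-2,2)$.

The idea is to run the oscillator for a time $\theta$ and to identify $\theta$ with $\kappa x$ modulo $2\pi$, where $\kappa$ is large. The phase $e^{-in\theta}$ then becomes a momentum kick proportional to $n$.

For $|\phi|<\pi$ the standard shear factorization reads $e^{-i\phi H_0}=K(a)D(s)K(a)$, with $a=\tan(\phi/2)$ and $s=\sin\phi$. In particular $\mathcal F=K(1)D(1)K(1)$. Since $D(s)=\mathcal F^\dagger K(s)\mathcal F$,

$$e^{-i\phi H_0}=K(a-1)\,D(-1)\,K(s)\,D(1)\,K(a+1).\tag{7}$$

The angle now enters only through multiplication operators.

Put $\delta=\eta^2$. Let $\phi(\theta)$ be a smooth $2\pi$-periodic function that equals $\theta$ for $|\theta|\le\pi-2\delta$ and obeys $|\phi|\le\pi-\delta$. We obtain it by cutting off $\theta$ on the scale $\delta$, so each of its derivatives is polynomial. The same holds for $a(\theta)=\tan[\phi(\theta)/2]$ and $s(\theta)=\sin\phi(\theta)$, because $|a|\le2/\delta$.

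Let $Q(p)$ be the $\kappa$-periodic function equal to $p^2\chi(4p/\kappa)$ for $|p|\le\kappa/2$. For a periodic function $c(\theta)$ write $\tilde K(c)=\exp[-ic(\kappa x)x^2/2]$. The sorter is the following product of five masks, the two leftmost factors counting as one:

$$\mathcal S=e^{i\phi(\kappa x)/2}\tilde K(a-1)\;e^{iQ(p)/2}\;\tilde K(s)\;e^{-iQ(p)/2}\;\tilde K(a+1).\tag{8}$$

To analyze it, treat $\theta$ as an independent variable. Start from $\Phi_0(x,\theta)=h_n(x)$ and apply the five factors of Eq. (7) at each fixed $\theta$. This produces functions $\Phi_1,\dots,\Phi_5$, smooth and periodic in $\theta$ and Schwartz in $x$, with

$$\Phi_5=e^{-i(n+1/2)\phi(\theta)}h_n(x).$$

Define the restriction $(E\Phi)(x)=\Phi(x,\kappa x)$. The position masks commute with it exactly: $\tilde K(c)E\Phi=EK(c)\Phi$.

For the momentum masks expand $\Phi=\sum_k\hat\Phi_k(x)e^{ik\theta}$, so that $E\Phi=\sum_ke^{ik\kappa x}\hat\Phi_k$. By periodicity, $Q(p)$ commutes with every $e^{ik\kappa x}$. Also $Q(p)=p^2$ for $|p|\le\kappa/4$, and the part of $\hat\Phi_k$ outside this range has norm at most $4\|p\hat\Phi_k\|/\kappa$. Thus

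$$\begin{aligned}\big\|e^{\mp iQ(p)/2}E\Phi-ED(\pm1)\Phi\big\|&\le\frac8\kappa\sum_k\|p\hat\Phi_k\|\\&\le\frac{16}\kappa\left[\int_0^{2\pi}\!\big(\|p\Phi\|^2+\|p\,\partial_\theta\Phi\|^2\big)\frac{d\theta}{2\pi}\right]^{1/2}.\end{aligned}\tag{9}$$

The second line uses the Cauchy–Schwarz inequality and $\sum_k(1+k^2)^{-1}<4$.

We need Eq. (9) for $\Phi_1$ and $\Phi_3$. Differentiating them in $\theta$ only inserts $a'x^2$ or $s'x^2$, so the bracket is polynomial. It does not depend on $\kappa$. We may therefore choose a polynomial $\kappa\ge24\sqrt N/\eta$ that makes both errors smaller than $\eta$. All masks in Eq. (8) are then tame. They are unitary, so the errors add:

$$\|\mathcal Sh_n-e^{-in\phi(\kappa x)}h_n\|\le2\eta.$$

The phases $e^{-in\phi(\kappa x)}$ and $e^{-in\kappa x}$ agree outside a set $\mathcal B$. This set consists of one interval of length $4\delta/\kappa$ in each period $2\pi/\kappa$. On each period, the maximum of $h_n^2$ is at most its mean plus $\int|(h_n^2)'|$. Summing over periods and using $\|h_n'\|\le\sqrt N$,

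$$\int_{\mathcal B}h_n^2\,dx\le\frac{4\delta}\kappa\Big(\frac\kappa{2\pi}+2\sqrt N\Big)\le\delta.$$

Hence $\|\mathcal Sh_n-e^{-in\kappa x}h_n\|\le4\eta$. A rotation in phase space converts the kick into a displacement, because $\mathcal F^\dagger e^{-in\kappa x}\mathcal F=e^{-in\kappa p}$:

$$\big\|\mathcal F^\dagger\mathcal Sh_n-e^{i\pi(2n+1)/4}h_n(x-n\kappa)\big\|\le4\eta.\tag{10}$$

Multiply the displaced mode in Eq. (10), including its phase, by $\chi[4(x-n\kappa)/\kappa]$. Normalize the result and call it $f_n$. Since $\|xh_n\|\le\sqrt N$, this changes it by $O(\eta)$. The $f_n$ are supported in disjoint intervals of length $\kappa$ inside $[-N\kappa,N\kappa]$, and $\|f_n'\|$ is polynomial.

*Reshaping the sorted modes.—* The modes are now apart, but each still has its nodes. We show that two more tame masks and a short free flight satisfy

$$\|e^{iS_2(x)}D(\tau)e^{iS_1(x)}f_n-g_n\|=O(\eta)\quad\text{for all }n<N.\tag{11}$$

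The method is to cut $f_n$ and $g_n$ into pieces of equal weight and move each piece to its partner.

Choose $\ell\le1$, with $1/\ell$ polynomial, such that $\ell\|f_n'\|\le\eta$ and $\ell\|g_n'\|\le\eta$ for all $n$. Divide the supporting intervals into cells with lengths between $\ell/2$ and $\ell$. Replace each function by its cell averages and renormalize. By the Poincaré inequality this costs at most $2\eta$.

Now fix $n$. Lay the cell probabilities of $f_n$ end to end on $[0,1]$, and do the same for $g_n$. Together, the two sets of break points divide $[0,1]$ into a polynomial number $M$ of segments, with lengths $m_k$. Subdivide the spatial cells in the same proportions. This gives disjoint intervals $Y_k$, and disjoint intervals $Z_k$, such that the two step functions are

$$\sum_k\sqrt{m_k}\,e^{i\alpha_k}\frac{\mathbf 1_{Y_k}}{\sqrt{|Y_k|}}\qquad\text{and}\qquad\sum_k\sqrt{m_k}\,e^{i\beta_k}\frac{\mathbf 1_{Z_k}}{\sqrt{|Z_k|}},\tag{12}$$

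with $\alpha_k,\beta_k\in[0,2\pi)$. Discarding the terms with $m_k<\eta^2/M$ costs at most $\eta$. Every remaining interval has length at least $\ell\eta^2/(2M)$.

Next smooth the edges. Take a normalized smooth function $u$ on $(0,1)$ that vanishes within $\eta^2$ of the ends, has polynomial derivatives, and satisfies $\|u-1\|=O(\eta)$. Let $u_Y$ be its normalized affine copy on an interval $Y$. We replace each normalized indicator in Eq. (12) by the corresponding copy of $u$. The pieces are orthogonal, so the total cost is $O(\eta)$.

Consider one pair of intervals $Y$ and $Z$, with left ends $y$ and $z$. Put $r=|Z|/|Y|$ and $v=(z-y)/\tau$, and define

$$\begin{aligned}P_1(x)&=v(x-y)+\frac{(r-1)(x-y)^2}{2\tau},\\P_2(x)&=v(x-z)+\frac{(r-1)(x-z)^2}{2r\tau}+\frac{v^2\tau}2.\end{aligned}$$

Expanding the squares gives

$$\frac{(x-x')^2}{2\tau}+P_1(x')-P_2(x)=\frac r{2\tau}\Big(y+\frac{x-z}r-x'\Big)^2.$$

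In terms of the free propagator kernel, this is the exact identity

$$e^{-iP_2}D(\tau)e^{iP_1}=\mathcal T D(\tau/r),\qquad(\mathcal Tf)(x)=r^{-1/2}f\Big(y+\frac{x-z}r\Big).$$

The operator $\mathcal T$ is unitary and $\mathcal Tu_Y=u_Z$. Consequently

$$\|D(\tau)e^{iP_1}u_Y-e^{iP_2}u_Z\|\le\frac{\tau}{2r}\|u_Y''\|=\frac{\tau\|u''\|}{2|Y||Z|}.\tag{13}$$

Choose one $\tau\le1$, with $1/\tau$ polynomial, for which the errors (13) sum to less than $\eta$ over all pieces of all modes.

Finally, set $S_1=P_1-\alpha_k$ on the support of each $u_{Y_k}$, and $S_2=\beta_k-P_2$ on the support of each $u_{Z_k}$. Cut these phases off smoothly in the margins of their intervals, and set them to zero elsewhere. The prescriptions do not conflict, because the input intervals are disjoint across all modes, and so are the output intervals. The coefficients and inverse margins are polynomial, so both masks are tame. Equation (11) follows by linearity.

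Equations (10) and (11) give an ideal demultiplexer made of seven tame masks, with error $O(\eta)$ on each mode. All its intermediate states are tame.

*Mapping to a trap and a lattice.—* It remains to realize the ideal operations with Eq. (1) while respecting Eq. (2). Global phases are ignored.

Gaussian unitaries need only the trap. A quarter period at frequency $w\ge1$ maps $(x,p)$ to $(p/w,-wx)$. Three quarters of a period at unit frequency then give $(wx,p/w)$. This cycle lasts at most $2\pi$. It is admissible for $w\le e^{\gamma/3}$, since $e^{2\gamma/3}\le1+\gamma$ for $\gamma\le1$.

A matrix of unit determinant and norm $b$ is a dilation by $b$ between two rotations. The rotations are obtained by waiting, and the dilation takes $\lceil3\gamma^{-1}\ln b\rceil$ cycles. Any such Gaussian unitary therefore takes a time at most

$$6\pi\,(1+\gamma^{-1}\ln b).\tag{14}$$

A momentum mask is a position mask conjugated by $\mathcal F$. So consider a tame mask $e^{iS(x)}$, acting on the $N$ tame states $\psi$ that reach it in the ideal sequence. Choose a polynomial $R$ with $\|x\psi\|\le\eta R$ for all of them.

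Expand $\chi(x/R)S(x)$ in a Fourier series of period $4R$. Two integrations by parts bound the $j$th amplitude by a polynomial quantity divided by $j^2$. Hence, for some polynomial $J$, the sum

$$\tilde S(x)=\sum_{j=1}^JA_j\cos(q_jx+\xi_j),\qquad q_j=\frac{\pi j}{2R},\quad A_j\ge0,$$

is within $\eta$ of $S$ on $[-R,R]$, up to a constant. Replacing $S$ by $\tilde S$ costs at most $3\eta$.

To imprint $\tilde S$ we first apply the dilation $(Bf)(x)=b^{-1/2}f(x/b)$. We then hold $\omega=1$ for one unit of time and add the lattice

$$W(x,t)=-JA_j\cos\!\Big(\frac{q_jx}{b\cos t}+\xi_j\Big),\qquad\frac{j-1}J\le t<\frac jJ.\tag{15}$$

Afterwards we apply the Gaussian unitary $B^\dagger e^{iH_0}$. Up to an additive constant, Eq. (15) is the lattice of Eq. (1), with $V_0=2JA_j$ and $d_l=2\pi b\cos t/q_j$. Since $\cos t>1/2$, its curvature is at most

$$|\partial_x^2W|\le\frac{4JA_jq_j^2}{b^2}.\tag{16}$$

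The three steps together are the interaction-picture evolution generated by

$$W\big(bx\cos t+b^{-1}p\sin t,\;t\big)=-JA_j\cos[q_j(x+\mu p)+\xi_j],\qquad\mu=\frac{\tan t}{b^2}\le\frac2{b^2}.$$

For $\mu=0$ this evolution is exactly $e^{i\tilde S(x)}$. Its intermediate states $\psi_t$ then obey $\|p\psi_t\|\le\Pi$, where $\Pi=\|p\psi\|+\sum_jA_jq_j$.

The identity $e^{\pm iq(x+\mu p)}=e^{\pm iqx}e^{\pm iq\mu p}e^{iq^2\mu/2}$ shows that restoring $\mu$ changes the action of the cosine on $\psi_t$ by at most $\mu(q\Pi+q^2/2)$. Duhamel's formula then bounds the error of the pulse by

$$\frac1{b^2}\sum_{j=1}^JA_j\,(2q_j\Pi+q_j^2).\tag{17}$$

Apart from $b$, every quantity in Eqs. (16) and (17) is polynomial and has already been fixed. A polynomial $b$ thus makes the curvature (16) smaller than $\gamma$ and the error (17) smaller than $\eta$. The magnification $b$ enters the duration only through its logarithm, Eq. (14). This is why an intricate mask can be applied quickly.

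After merging adjacent Gaussian unitaries, the protocol consists of seven lattice pulses of unit duration and eight Gaussian unitaries with polynomial matrices. Equation (14) gives Eq. (4). The errors of the stages add, by unitarity, so

$$\|Uh_n-e^{i\vartheta}g_n\|\le C_1\eta$$

for a sufficiently large absolute constant $C_1$ and a phase $\vartheta$ independent of $n$. For a superposition, the Cauchy–Schwarz inequality gives an error of at most $C_1\sqrt N\eta=\varepsilon$. This proves Result 2.

*Discussion.—* The optimal demultiplexing time grows logarithmically with the number of channels, and the potential (1) is within a constant factor of the best admissible potential. No few-level approximation is used. The depths of the final wells do not have to be ordered, so the bias limits neither the speed nor the number of modes. For real $g_n$, running the controls backwards gives the multiplexer.

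Population inversion extends to any number of levels. Demultiplex with targets $e^{i\alpha_n}g_{\pi(n)}$, where $\pi$ is a permutation, and then multiplex the real states $g_n$ of a regular array. The result is $h_n\mapsto e^{i\alpha_n}h_{\pi(n)}$ for all $n<N$, with arbitrary phases. The error is $2\varepsilon$ and the time is $O[\gamma^{-1}\ln(N/\gamma\varepsilon)]$. The wells never need to be switched on.

In particular, $h_0$ can be taken to $h_n$ in time $O[\gamma^{-1}\ln(n/\gamma\varepsilon)]$, whereas the ladder of Ref. [1] takes $n$ steps. The logarithm cannot be removed. Suppose that the final state is within $1/4$ of $h_n$, with $n\ge1$. Let $\alpha$ be the mean of the annihilation operator $\hat a$ in that state, and put $\hat n_\alpha=(\hat a-\alpha)^\dagger(\hat a-\alpha)$, so that $\Gamma=1+2\langle\hat n_\alpha\rangle$.

In the state $h_n$, the observable $\hat n_\alpha$ has mean $n+|\alpha|^2$ and variance $(2n+1)|\alpha|^2$. The variance is at most $3/4$ of the squared mean. By Cantelli's inequality, $\hat n_\alpha$ exceeds $n/10$ with probability greater than $1/2$ in $h_n$, and hence with probability at least $1/4$ in the final state. Thus $\Gamma(t_f)\ge1+n/20$. Since $\Gamma(0)=1$, Eq. (6) gives

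$$t_f\ge\gamma^{-1}\ln(1+n/20).$$

The protocol also turns the ground state of $N$ noninteracting polarized fermions into an array with one atom per well. The error of the Slater determinant is at most $N\varepsilon$. The time is again of optimal order, because the one-body state is the mixture used to prove Result 1.

These are scaling results. The constant $C$ is large and has not been optimized, and we claim no practical gain at the two-mode parameters of Ref. [1]. That protocol varies two parameters of Eq. (1), while ours varies all four. The transient size of the wave function, its energy, the lattice depth and the number of lattice settings are polynomial in $\Lambda$, and the trap must be harmonic over the whole region explored. With a programmable potential the rapid lattice changes are unnecessary: the single profile $W=-\tilde S(x/(b\cos t))$ also obeys Eq. (17), and has curvature at most $4\sum_jA_jq_j^2/b^2$. Interactions and noise have not been included.

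It remains to find the optimal coefficient of $\ln N$, and to decide whether the term $\ln(1/\varepsilon)$ is necessary. We also do not know whether a general unitary on $N$ modes can be performed in logarithmic time under the bound (2).

**References**

[1] S. Martínez-Garaot, E. Torrontegui, X. Chen, M. Modugno, D. Guéry-Odelin, S.-Y. Tseng, and J. G. Muga, Phys. Rev. Lett. **111**, 213001 (2013); arXiv:1308.2832.

[2] D. Guéry-Odelin *et al.*, Rev. Mod. Phys. **91**, 045001 (2019).

[3] S. Martínez-Garaot, M. Palmero, D. Guéry-Odelin, and J. G. Muga, arXiv:1507.03771.

[4] M. A. Simón, M. Palmero, S. Martínez-Garaot, and J. G. Muga, arXiv:2001.08948.

[5] A. Duca, R. Joly, and D. Turaev, arXiv:1912.07425.

[6] P. T. Grochowski, H. Pichler, C. A. Regal, and O. Romero-Isart, arXiv:2311.16819.

[7] M. Morancey and V. Nersesyan, arXiv:1306.5851.

[8] K. Beauchard and E. Pozzoli, *Small-time approximate controllability of bilinear Schrödinger equations and diffeomorphisms* (2024).

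[9] L. Guo, T. Huang, and L. Du, arXiv:2410.17069; T. Huang, L. Du, and L. Guo, arXiv:2601.08782.

[10] S. Jin *et al.*, arXiv:2602.12156; T. Roy, arXiv:2608.23389.

[11] P. Salamon, K. H. Hoffmann, Y. Rezek, and R. Kosloff, Phys. Chem. Chem. Phys. **11**, 1027 (2009); D. Stefanatos, J. Ruths, and J.-S. Li, Phys. Rev. A **82**, 063422 (2010).

[12] R. Ionicioiu, arXiv:1512.01541; Y. Zhou *et al.*, arXiv:1810.00229. For numerically designed sorters with few phase planes, see N. K. Fontaine *et al.*, arXiv:1803.04126.

[13] S. Jain, V. Iyer, R. D. Somma, N. Bao, and S. Jordan, arXiv:2510.04929.

[14] J. Zak, Phys. Rev. Lett. **19**, 1385 (1967).

[15] O. Bryngdahl, J. Opt. Soc. Am. **64**, 1092 (1974).

[16] J. Janszky and P. Adam, Phys. Rev. A **46**, 6091 (1992); M. Xin *et al.*, arXiv:2110.00253.

[17] M. Roda-Llordes *et al.*, Phys. Rev. Lett. **132**, 023601 (2024); P. T. Grochowski and O. Romero-Isart, arXiv:2606.10042.

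[18] D. Fujiwara, J. Analyse Math. **35**, 41 (1979).
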